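\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}

\begin{document}

\title{Exceptional domains homeomorphic to a halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain is exceptional if it carries a positive harmonic function with zero Dirichlet data and constant Neumann data. D. Khavinson, E. Lundberg, and R. Teodorescu conjectured that an exceptional domain in $\RR^n$ homeomorphic to a halfspace is a halfspace. We give counterexamples for every $n\ge4$. They come from infinitely many exceptional cones in $\RR^4$ that are real-analytic away from the vertex and are bi-Lipschitz images of a halfspace. The dimension is sharp: in $\RR^3$, an exceptional bi-Lipschitz image of a halfspace is a halfspace. The construction rests on two smooth exceptional domains in $\RR^3$ asymptotic to the Alt--Caffarelli cone, whose existence was predicted by Y. Liu, K. Wang, and J. Wei and is proved here.
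\end{abstract}

\maketitle

\section{Introduction}

In \cite{HHP}, L. Hauswirth, F. H\'elein, and F. Pacard asked for a description of the domains $\Omega\subsetneq\RR^n$ that carry a positive harmonic function $u$ with
\[
u=0,\qquad |\nabla u|=1\qquad\text{on }\p\Omega .
\]
Such a domain is called \emph{exceptional}, and $u$ is its \emph{roof function}. Extended by zero, $u$ is an entire solution of the one-phase Bernoulli problem. We take the boundary conditions to mean that this extension is Lipschitz and that $\Delta u$ is the surface measure $\cH^{n-1}$ of $\p\Omega$. For smooth boundaries this is the classical problem. The definition admits cones, which are counted among the exceptional domains in \cite[Section 8]{KLT}, and it excludes the non-Smirnov examples of \cite[Section 2]{KLT}.

In the plane, simple topology forces rigidity, as shown by D. Khavinson, E. Lundberg, and R. Teodorescu \cite{KLT} and by M. Traizet \cite{T}. In particular, \cite[Theorem 5.1]{KLT} characterizes the halfplane by its topology, even when the boundary conditions hold only almost everywhere. Its authors conjectured that the same is true in all dimensions: \emph{an exceptional domain in $\RR^n$ homeomorphic to a halfspace is a halfspace} \cite[Conjecture 9.2]{KLT}. We read ``homeomorphic'' in the strongest sense, through a homeomorphism of $\RR^n$. D. Jerison and N. Kamburov later raised a closely related question in $\RR^3$ \cite[Question 8.7]{JK}, as part of a program of deducing the regularity of free boundaries from their topology. Positive results are known when the boundary is a graph, cf. \cite{DR,EFY}. To our knowledge, all nonflat cones found so far have topologically nontrivial links; see \cite{FTZ,HKM} and the references there.

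We show that the conjecture fails for every $n\geq4$, even if the homeomorphism is bi-Lipschitz (Theorem \ref{thm:main}). For bi-Lipschitz homeomorphisms it holds when $n=3$ (Theorem \ref{thm:three}). Thus \emph{an exceptional bi-Lipschitz image of a halfspace must be a halfspace if and only if $n\le3$}. Likewise, a free boundary that is locally bi-Lipschitz equivalent to a hyperplane is smooth outside a set of dimension $n-4$, and this bound is attained (Theorem \ref{thm:local}).

The counterexamples are built from the cone of H. W. Alt and L. A. Caffarelli \cite{AC}, which is the exterior of a double circular cone in $\RR^3$. Y. Liu, K. Wang, and J. Wei \cite{LWW} predicted that two families of smooth axially symmetric solutions are asymptotic to it; see also \cite[Question 8.9]{JK}. For energy minimizing cones such solutions are obtained by minimization \cite{DJS}, but the Alt--Caffarelli cone is unstable \cite{CJK}. We prove that both families exist (Theorem \ref{thm:profiles}). The boundary of one resembles a hyperboloid of one sheet, and the boundary of the other a hyperboloid of two sheets. Now the product of the Alt--Caffarelli cone with a line has a link in $\Sp^3$ bounded by two spheres that touch at the two poles. We join the spheres at one pole using the first solution, and separate them at the other pole using the second. The result is a single embedded sphere. The instability of the cone makes both solutions oscillate about it, and this is what allows them to be matched.

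Here is the plan. In Section 2 we recall the regularity theory of weak solutions, and in Section 3 we linearize the problem at the cone. In Section 4 we show, by studying nodal domains, that monotone solutions asymptotic to the cone are nondegenerate. In Section 5 we use this to construct the two solutions in $\RR^3$ by the continuity method. Section 6 contains the counterexamples, and Section 7 the positive results. Our examples in $\RR^4$ have one singular point, and we do not settle the conjecture for boundaries that are smooth everywhere. This is discussed in Section 8.

\begin{remark}
The model for the construction is W.-Y. Hsiang's solution of the spherical Bernstein problem \cite{Hs}, by minimal hyperspheres that oscillate about a suspended Clifford torus. There symmetry leads to an ordinary differential equation; here it leads to a free boundary problem in two variables. The nodal argument is in the spirit of \cite{KL,FLS}, and the gluing uses weighted spaces as in \cite{MaP}. The positive results are much easier than the counterexamples. They combine the theory of \cite{AC,W} with a convexity argument from \cite{CJK}. Cones in $\RR^3$ with annular link were recently classified in \cite{PZ}. Nontrivial contractible spherical domains for other overdetermined equations were found by bifurcation in \cite{RSW}.
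\end{remark}

\section{Weak Solutions, Their Limits, and Flatness}\label{sec:weak}

We shall need variable Neumann data. Let $Q$ be a smooth function bounded between positive constants. Let $u\geq0$ be defined on an open subset of $\RR^n$, and put $\Omega=\{u>0\}$. Following \cite{AC}, we call $u$ a \emph{weak solution} if it is Lipschitz, $\Delta u$ is $Q$ times the surface measure of the reduced boundary $\p^*\Omega$, and $u$ is \emph{nondegenerate}: its mean over $\p B_\rho(x)$ is at least $c\rho$ whenever $x\in\p\Omega$. By Green's formula, nondegeneracy follows from a bound
\begin{equation}\label{eq:area}
\cH^{n-1}(\p^*\Omega\cap B_\rho(x))\ge c\rho^{n-1},\qquad x\in\p\Omega .
\end{equation}
The next theorem is contained in \cite[Section 8]{AC} and \cite{KN}.

\begin{thm}[Alt--Caffarelli]\label{thm:AC}
A weak solution is classical outside a closed $\cH^{n-1}$-null subset of $\p\Omega$. There is $\sigma>0$ with the following property. If $x_0\in\p\Omega$, $\rho\le\sigma$, $|e|=1$, and $u$ vanishes in $B_\rho(x_0)\cap\{(x-x_0)\cdot e\ge\sigma\rho\}$, then $\p\Omega\cap B_{\rho/8}(x_0)$ is a smooth graph and $u$ is smooth up to it. The number $\sigma$ and the rescaled estimates depend only on $n$, on the Lipschitz and nondegeneracy constants, and on the bounds for $Q$ and its derivatives.
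\end{thm}

Consider a locally bounded sequence of weak solutions $u_k$, with uniform Lipschitz and nondegeneracy constants and with data $Q_k$ between fixed positive constants. A subsequence converges locally uniformly to a Lipschitz nondegenerate function $u$, harmonic where positive. The free boundaries converge locally in the Hausdorff distance, the positivity sets converge in $L^1_{\rm loc}$, and the gradients converge a.e. (see \cite[4.7]{AC} or \cite[Section 3]{JK}). We call $u$ a \emph{limit solution}. The same statements hold for sequences of limit solutions. Limits of $u(x_0+\rho x)/\rho$ are called \emph{blow-ups} if $\rho\to0$ and \emph{blow-downs} if $\rho\to\infty$.

\begin{lemma}\label{lem:flat}
Let $u_k\to u$ as above, let $x_0\in\p\{u>0\}$, and suppose the $Q_k$ are bounded in every $C^m$ near $x_0$. If some blow-up of $u$ at $x_0$ vanishes on a halfspace, then near $x_0$ the functions $u_k$ and their free boundaries converge smoothly.
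\end{lemma}

\begin{proof}
Fix a small $\rho$ from the blow-up sequence. By the convergence of the free boundaries and positivity sets, Theorem \ref{thm:AC} applies to $u_k$, for large $k$, in a ball of radius $\rho$ centered at a free boundary point close to $x_0$.
\end{proof}

For every smooth compactly supported vector field $X$, a weak solution satisfies
\[
\int_\Omega (|\nabla u|^2+Q^2)\operatorname{div}X-2\nabla u\cdot DX\,\nabla u+X\cdot\nabla Q^2=0 .
\]
Indeed, since $\nabla u$ is bounded, one may cut off the $\cH^{n-1}$-null singular set and integrate by parts. The identity passes to limit solutions if $Q_k\to Q$ in $C^1_{\rm loc}$. It yields the formula of G. S. Weiss \cite{W}:
\begin{multline}\label{eq:Weiss}
\frac{d}{d\rho}\Big(\frac1{\rho^{n}}\int_{\Omega\cap B_\rho}(|\nabla u|^2+Q^2)-\frac1{\rho^{n+1}}\int_{\p B_\rho}u^2\Big)\\
=\frac2{\rho^{n+2}}\int_{\p B_\rho}(x\cdot\nabla u-u)^2+\frac1{\rho^{n+1}}\int_{\Omega\cap B_\rho}x\cdot\nabla Q^2 .
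\end{multline}
Hence blow-ups at free boundary points are homogeneous of degree one. So are blow-downs, provided the last term is integrable at $\rho=\infty$. We shall repeatedly use an elementary fact. If a nonzero homogeneous limit solution depends on only two variables, then its positivity set is one halfspace or two complementary ones.

\section{The Alt--Caffarelli Cone and Its Linearization}\label{sec:cone}

Write $x=(x_1,x_2,z)\in\RR^3$ and $r=(x_1^2+x_2^2)^{1/2}$. A function is \emph{symmetric} if it depends only on $r$ and $|z|$. Put $s=\log|x|$ and $z=|x|\sin\vp$. If $u=|x|v(s,\vp)$, then
\begin{equation}\label{eq:cyl}
|x|\Delta u=v_{ss}+3v_s+2v+\Delta_{\Sp^2}v,\qquad |\nabla u|^2=v_s^2+v_\vp^2\ \text{ where }v=0 .
\end{equation}
The Alt--Caffarelli solution is $U=|x|v_0(\vp)$, where
\[
v_0=c_0\,(1-\sin\vp\,\artanh\sin\vp)\quad\text{on the band }\cB=\{|\vp|\le\vp_0\}\subset\Sp^2 .
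\]
Here $\vp_0$ is the positive zero of $v_0$, and $c_0>0$ is chosen so that $v_0'(\vp_0)=-1$. Where $U>0$ we have $U_r=c_0|x|/r$ and $U_z=-c_0\artanh(z/|x|)$.

To fix the free boundary, we describe nearby functions by displacing the graph of $v_0$. For a symmetric function $w(s,\vp)$, $|\vp|\le\vp_0$, that is small in $C^1$, define $v[w]$ by
\begin{equation}\label{eq:chart}
v[w]\Big(s,\ \vp-\frac{v_0'\,w}{v_0^2+v_0'^2}\Big)=v_0+\frac{v_0^2\,w}{v_0^2+v_0'^2}.
\end{equation}
This function is positive inside its domain and zero on the boundary, and its first variation at $w=0$ is $w$. Every symmetric function that vanishes on the boundary of its domain, and whose graph is $C^1$-close to that of $v_0$, has this form. In terms of $w$, our problem is a quasilinear elliptic equation with a nonlinear oblique boundary condition. Its linearization at $w=0$ is
\[
\cL_cw=\big(w_{ss}+3w_s+2w+\Delta_{\Sp^2}w,\ \ (w_\vp-w\tan\vp_0)|_{\vp=\vp_0}\big).
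\]
Let $\mu_0<\mu_1<\cdots$ be the eigenvalues of $-\Delta_{\Sp^2}$ on symmetric functions on $\cB$ with this boundary condition. Let $f_0>0,f_1,\dots$ be orthonormal eigenfunctions.

\begin{lemma}\label{lem:spec}
We have $\mu_0\le-1$ and $\mu_j>2$ for $j\ge1$.
\end{lemma}

\begin{proof}
The Rayleigh quotient of a constant is $-\tan\vp_0\cos\vp_0/\sin\vp_0=-1$. For $j\ge1$ the function $f_j$ changes sign. So $\mu_j$ is the first Dirichlet eigenvalue of a band strictly smaller than $\cB$, while that of $\cB$ is $2$.
\end{proof}

The \emph{indicial roots} of $\cL_c$, i.e., the $\lambda$ for which $\cL_c(e^{\lambda s}f_j)=0$, satisfy $\lambda^2+3\lambda+2=\mu_j$. For $j=0$ they are
\[
\gamma=-\tfrac32+i\omega\quad\text{and}\quad\ol\gamma,\qquad \omega=\sqrt{-\mu_0-\tfrac14}>0 .
\]
All the others are real and lie outside $[-3,0]$.

We recall the linear theory on a manifold with boundary that has finitely many ends $[s_0,\infty)\times\cB$; see \cite{LM,MP}. Fix $\alpha\in(0,1)$. Let $\cX_\beta$ be the space of symmetric functions whose local $C^{2,\alpha}$ norms are $O(e^{\beta s})$. Let $\cY_\beta$ be the corresponding space of interior and boundary data, with $C^{\alpha}\times C^{1,\alpha}$ norms. Let $\cL$ be a second order elliptic operator with an oblique boundary condition that commutes with the symmetries. Suppose its coefficients converge exponentially on each end to those of a translation invariant operator with simple indicial roots. If no root has real part $\beta$ or $\beta'$, where $\beta'<\beta$, then the following hold.

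\begin{itemize}
\item[(i)] The map $\cL:\cX_\beta\to\cY_\beta$ is Fredholm. Its range is the annihilator of the kernel of the formal adjoint in the dual weight. Its index exceeds the index for $\beta'$ by the number of roots with $\beta'<\Re\lambda<\beta$.
\item[(ii)] Suppose $\cL$ is translation invariant on an end, $w\in\cX_\beta$, and $\cL w\in\cY_{\beta'}$. Then on that end $w$ is the sum of an element of $\cX_{\beta'}$ and of exponential solutions belonging to these roots.
\item[(iii)] A translation invariant $\cL$ on $\RR\times\cB$ is invertible for the weights $e^{\beta s}$ and $e^{\beta's}$. The two inverses agree on common data if there is no such root.
\end{itemize}

\section{The Jacobi Fields of a Monotone Solution}\label{sec:Jacobi}

Call $Q$ \emph{admissible} if $\log Q=F(z)+G(r)$, where $F$ and $G$ are smooth even functions on $\RR$ such that, for $\tau\ge0$ and all $j\ge0$,
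\[
F'(\tau)\ge0\ge G'(\tau),\qquad |F^{(j)}(\tau)|+|G^{(j)}(\tau)|\le C_j(1+\tau)^{-2-j}.
\]
A \emph{profile} for $Q$ is a symmetric function $u\geq 0$ on $\RR^3$ that is a classical solution of
\[
\Delta u=0\ \text{ in }\Omega=\{u>0\},\qquad u=0,\ \ |\nabla u|=Q\ \text{ on }\p\Omega,
\]
and has the following three properties.
\begin{itemize}
\item[(a)] We have $u_r\ge0$ and $zu_z\le0$.
\item[(b)] In the quadrant $r,z\ge0$, the boundary is a single curve $\Gamma$ going from a point $p$ to infinity. Either $p=(1,0)$, and we call $u$ a \emph{neck}, or $p=(0,1)$, and we call $u$ a \emph{gap}.
\item[(c)] For large $s$ we have $u=|x|v[W]$, where $W$ and all its derivatives tend to zero as $s\to\infty$.
\end{itemize}
By (a), both $r$ and $z$ are nondecreasing along $\Gamma$. We identify the quadrant with a subset of the plane $x_2=0$ in $\RR^3$. Throughout this section $u$ is a profile for an admissible $Q$.

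\begin{lemma}\label{lem:decay}
There is $a\in\CC$ such that $W=\Re(ae^{\gamma s})f_0+O(e^{-2s})$, with all derivatives.
\end{lemma}

\begin{proof}
Since $Q=1+O(|x|^{-2})$ on $\p\Omega$, we have $\cL_cW=EW+O(e^{-2s})$. Here $E$ is a linear operator of the same orders as $\cL_c$, whose coefficients are bounded by $W$ and its derivatives. Cut off $W$ and $E$ to $s\ge s_1$, with $s_1$ large. No root has real part in $[-5/4,0]$. By (iii) and a Neumann series, the resulting linear equation has a unique bounded solution, and this solution is $O(e^{-5s/4})$. Hence $\cL_cW=O(e^{-2s})$. Now apply (ii) and the Schauder estimates.
\end{proof}

Let $\nu=-\nabla u/Q$ be the outer normal, and put $h=\p_\nu\log(|\nabla u|/Q)$. A first variation $\psi$ of $u$ moves the boundary by $\nu\psi/Q$. So the linearized problem is
\begin{equation}\label{eq:Jacobi}
\Delta\psi=0\ \text{ in }\Omega,\qquad \p_\nu\psi-h\psi=0\ \text{ on }\p\Omega .
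\end{equation}
We call its solutions \emph{Jacobi fields}. On $\p\Omega$ we have $\nabla(|\nabla u|-Q)=-h\nabla u$, and $\p_\nu u_e=-\p_e|\nabla u|$ for every constant vector $e$. Therefore
\begin{equation}\label{eq:transl}
\p_\nu u_e-hu_e=-Q_e .
\end{equation}

\begin{lemma}\label{lem:strict}
There is $c>0$ such that $u_r\ge cr/(1+|x|)$ and $-u_z\ge cz/(1+|x|)$ in $\ol\Omega\cap\{z\ge0\}$.
\end{lemma}

\begin{proof}
For large $|x|$ this follows from (c), the formulas for $\nabla U$, and symmetry. For the compact part, let $(\psi,y)$ be either $(-u_z,z)$ or $(u_{x_1},x_1)$. Then $\psi$ is harmonic and odd in $y$. By (a) and \eqref{eq:transl}, for $y>0$ we have $\psi\ge0$ and $\p_\nu\psi-h\psi\ge0$. The set $\Omega\cap\{y>0\}$ is connected. So the maximum principle and Hopf's lemma give $\psi>0$ on $\ol\Omega\cap\{y>0\}$, and $\psi_y>0$ on $\Omega\cap\{y=0\}$.

It remains to exclude $\psi_y=0$ at a point of $\p\Omega\cap\{y=0\}$. The two surfaces are orthogonal there, and we would have $\nabla\psi=0$. Serrin's corner lemma \cite[Lemma 1]{Se} then says that the second derivative of $\psi$ in the direction $e_y-\nu$ is positive. As $\psi$ is odd, this means $D^2\psi(e_y,\nu)<0$. But $D^2\psi(e_y,\nu)$ is the tangential derivative of $\p_\nu\psi-h\psi$ in the direction $e_y$, and that is nonnegative.
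\end{proof}

The next proposition is the key to both the existence of profiles and the gluing. It says that decaying symmetric Jacobi fields are determined by their value at one point.

\begin{prop}\label{prop:nodal}
Let $\psi$ be a symmetric Jacobi field with $|D^j\psi|=O(|x|^{-1/2-j})$ for $j\le2$. If $\psi(p)=0$, then $\psi\equiv0$.
\end{prop}

\begin{proof}
Suppose $\psi\not\equiv0$. Let $M$ be the part of $\ol\Omega$ in the closed quadrant. It is homeomorphic to a closed halfplane. The point $p$ divides $\p M$ into two rays. One is $\Gamma$, and the other contains $M\cap\{z=0\}$. A \emph{nodal domain} is a component of $M\cap\{\psi\ne0\}$.

\smallskip
\noindent{\bf Claim:} Every nodal domain meets both $\Gamma$ and $\{z=0\}$.
\smallskip

We first deduce the proposition. The function $\psi$ takes both signs in every neighborhood of $p$. Otherwise Hopf's lemma would give $\p_\nu\psi(p)\ne0$, contrary to \eqref{eq:Jacobi}.

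Choose a nodal domain $D_1$, and suppose $D_j$ has been chosen. By the Claim, $D_j$ contains an arc $\sigma_j$ joining the two rays. Thus the component $O_j$ of $M\setminus\sigma_j$ that contains $p$ is bounded. Choose a nodal domain $D_{j+1}$ that meets $O_j$ and has the sign opposite to that of $D_j$. It misses $\sigma_j$, so $D_{j+1}\subset O_j$. The set $M\setminus O_j$ is connected and unbounded, and it misses $\sigma_{j+1}$. Hence $O_{j+1}\subset O_j$. Since $D_j\not\subset O_j$, the domains $D_2,D_3,\dots$ are distinct, and they all lie in $O_1$.

For $j\geq2$, let $\psi_j$ be the symmetric function on $\Omega$ equal to $\psi$ on $D_j$ and to zero on $M\setminus D_j$. By \eqref{eq:Jacobi} and the trace inequality,
\[
\int_\Omega|\nabla\psi_j|^2=\int_{\p\Omega}h\psi_j^2\le\frac12\int_\Omega|\nabla\psi_j|^2+C\int_\Omega\psi_j^2 ,
\]
with $C$ independent of $j$. After normalization, the $\psi_j$ are orthonormal in $L^2$, bounded in $H^1$, and supported in a fixed bounded set. This contradicts Rellich's theorem.
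\end{proof}

\begin{proof}[Proof of Claim]
Let $D$ be a nodal domain, say with $\psi>0$. Suppose $D$ misses $\Gamma$. Rotating and reflecting $D$ then gives an open subset of $\Omega$ in which $\psi$ is harmonic, with zero values on the boundary and at infinity. This is impossible.

Suppose $D$ misses $\{z=0\}$. By (a), the vertical segment from $x\in D$ to the plane $z=0$ lies in $M$, and so it contains a zero of $\psi$. Along this segment $1+|x|$ changes by a bounded factor, and $\psi_z=0$ at its foot. Hence $\psi(x)\le Cz^2(1+|x|)^{-5/2}$. By Lemma \ref{lem:strict}, the quotient $q=\psi/(-u_z)$ satisfies
\[
0<q\le Cz(1+|x|)^{-3/2}\quad\text{in }D .
\]
Thus $q$ tends to zero at the plane, at infinity, and at the zeros of $\psi$. So it is nonconstant and attains its maximum in $D$. In $\RR^3$ it satisfies $\operatorname{div}(u_z^2\nabla q)=0$. By \eqref{eq:transl}, $\p_\nu q=-\psi Q_z/u_z^2\le0$ on $D\cap\Gamma$. This contradicts the strong maximum principle and Hopf's lemma.
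\end{proof}

We now extend \eqref{eq:chart} to functions near $u$. Identify the end of $\ol\Omega$ with $[s_0,\infty)\times\cB$ by means of \eqref{eq:chart}, and set $u[w]=|x|v[W+w]$ there. As $w$ varies, each point of the graph of $u$ moves along a curve transversal to the graph, and boundary points stay at height zero. Using a partition of unity, extend this family of curves over the compact part of $\ol\Omega$, symmetrically and with the same two properties. This defines $u[w]$ for all small symmetric $w$ on $\ol\Omega$. Its first variation is $mw$, where $m>0$ and $m/|x|\to1$.

Let $\varrho>0$ be smooth, symmetric, and equal to $|x|$ on the end. Pull the pair
\begin{equation}\label{eq:N}
\big(\varrho\,\Delta u[w],\ Q-|\nabla u[w]|\big)
\end{equation}
back to $\Omega$ and $\p\Omega$. This gives a smooth map from a neighborhood of $0$ in $\cX_{-1}$ to $\cY_{-1}$, with derivative $\cL_uw=(\varrho\Delta(mw),(\p_\nu-h)(mw))$. By Lemma \ref{lem:decay}, the coefficients of $\cL_u-\cL_c$ are $O(e^{-3s/2})$.

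\begin{thm}\label{thm:nondeg}
The operator $\cL_u$ maps $\{w\in\cX_{-1}:w(p)=0\}$ isomorphically onto $\cY_{-1}$. If $Q\equiv1$, then the constant $a$ in Lemma \ref{lem:decay} is not zero.
\end{thm}

\begin{proof}
Let $k_\beta$ be the dimension of the kernel of $\cL_u$ in $\cX_\beta$. Problem \eqref{eq:Jacobi} is formally self-adjoint, and the weight dual to $\beta$ is $-3-\beta$. By (i), the indices for $\beta=-1$ and $\beta=-2$ are $k_{-1}-k_{-2}$ and $k_{-2}-k_{-1}$, and they differ by $2$. Hence $k_{-1}-k_{-2}=1$.

If $w\in\cX_{-1}$ is in the kernel, then $\cL_cw=O(e^{-5s/2})$, and so $w=O(e^{-3s/2})$ by (ii). Proposition \ref{prop:nodal}, applied to $mw$, shows that $w\mapsto w(p)$ is injective on the kernel. Therefore $k_{-1}=1$ and $k_{-2}=0$. This proves the first statement.

If $Q\equiv1$, then dilations preserve the problem, so $\psi=u-x\cdot\nabla u=-|x|\,\p_s(v[W])$ is a Jacobi field. Also $\psi(p)=\pm1$. If $a$ were zero, then $\psi/m$ would lie in $\cX_{-2}$, contradicting $k_{-2}=0$.
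\end{proof}

\section{Two Smooth Exceptional Domains Asymptotic to the Cone}\label{sec:profiles}

\begin{thm}\label{thm:profiles}
For $Q\equiv1$ there exist both a neck and a gap. Thus there are two smooth axially symmetric exceptional domains in $\RR^3$ asymptotic to the Alt--Caffarelli cone. The boundary of the first is diffeomorphic to a cylinder, and the boundary of the second to a pair of planes.
\end{thm}

\begin{proof}
We start from explicit profiles for some admissible $Q$. Introduce prolate spheroidal coordinates $z=\xi\eta$, $r^2=(\xi^2-1)(1-\eta^2)$, where $\xi\ge1\geq|\eta|$. For $\kappa\in\{0,1\}$ take the positive part of
\[
u=c_0\big(\xi(1-\eta\artanh\eta)-\kappa\arcoth\xi\big).
\]
Both terms are products of Legendre functions, so $u$ is harmonic where it is finite. For $\kappa=1$ it is the average of the translates by $\pm e_z$ of $c_0(|x|-z\artanh(z/|x|))$. Differentiation gives
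\begin{align*}
\kappa=1:&\quad u_r=\frac{c_0\,\xi}{r},&u_z&=-c_0\artanh\eta;\\
\kappa=0:&\quad u_r=\frac{c_0\,\xi r}{(1-\eta^2)(\xi^2-\eta^2)},&u_z&=-c_0\Big(\artanh\eta+\frac{\eta}{\xi^2-\eta^2}\Big).
\end{align*}
In both cases (c) holds, with $W$ and its derivatives $O(e^{-2s})$. After a dilation, (a) and (b) hold too, with a neck for $\kappa=1$ and a gap for $\kappa=0$. The curve $\Gamma$ is a graph $r=f(z)$ in the first case and $z=f(r)$ in the second. In both cases $f$ is smooth and even, $f(\tau)\asymp1+\tau$, and $f'(\tau)\ge c\tau/(1+\tau)$ for $\tau\ge0$.

Let $q(\tau)$ be $\log|\nabla u|$ along this graph. It is smooth and even, and $q^{(j)}=O(\tau^{-2-j})$. In particular $|q'(\tau)|\le C\tau(1+\tau)^{-4}$. Put
\begin{align*}
\kappa=1:&\quad G(r)=\frac{K}{1+r^2},&F&=q-G\circ f;\\
\kappa=0:&\quad F(z)=-\frac{K}{1+z^2},&G&=q-F\circ f .
\end{align*}
Since $ff'/(1+f^2)^2\ge c\tau(1+\tau)^{-4}$, the function $Q=e^{F(z)+G(r)}$ is admissible for large $K$. By construction, $u$ is a profile for $Q$.

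Fix one of the two types. Let $I$ be the set of $\theta\in[0,1]$ for which the admissible function $Q^\theta$ has a profile of that type. We have shown that $1\in I$.

The set $I$ is open. Indeed, let $u$ be a profile for $\theta_0$. By Theorem \ref{thm:nondeg} and the implicit function theorem applied to \eqref{eq:N}, there is a solution $u[w]$ for each nearby $\theta$, with $w(p)=0$ and $w$ small in $\cX_{-1}$. It is smooth by elliptic regularity, and it satisfies (b) and (c). The derivatives of $u[w]$ in $z$ and in $x_1$ are odd in these variables. After the pull-back, they are close to those of $u$ in the scale invariant $C^1$ norm. Hence Lemma \ref{lem:strict} gives (a).

\smallskip
\noindent{\bf Claim:} The profiles for $Q^\theta$, $0\le\theta\le1$, are uniformly Lipschitz and uniformly nondegenerate. They satisfy $r\ge c|x-p|$ on $\Gamma$, with a uniform $c>0$.
\smallskip

Granting this, we show that $I$ is closed, which proves the theorem. Let $u_k$ be profiles for $\theta_k\to\theta$, and pass to a limit solution $u$. It is symmetric and satisfies (a). Its free boundary is generated by the limit of the monotone curves $\Gamma_k$, which can meet the axis only at $p$.

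At a free boundary point off the axis, a blow-up depends on two variables. By (a) it vanishes on a quadrant, and hence on a halfspace. At the point $p$ of a gap, a blow-up is nonzero, nonincreasing in $z$, and harmonic for $z<0$. So it is positive for $z<0$. Its trace on $\Sp^2$ is a Dirichlet eigenfunction with eigenvalue $2$, which is also the first eigenvalue of a hemisphere. By strict monotonicity of the first eigenvalue, the blow-up vanishes for $z=0$, and hence for $z\ge0$. By Lemma \ref{lem:flat}, the convergence is smooth at every free boundary point. So $u$ is a classical solution and satisfies (b).

The last term of \eqref{eq:Weiss} is $O(\rho^{-2})$ for admissible data. So every blow-down of $u$ is homogeneous. It is nonzero and symmetric, and by (a) its trace on $\Sp^2$ is positive exactly on a band. This band has first eigenvalue $2$, so it is $\cB$, and the blow-down is a multiple of $U$. Near its free boundary, away from the origin, the rescaled data converge smoothly to $1$. By Lemma \ref{lem:flat}, the rescalings of $u$ converge smoothly there, and the multiple is $1$. This is (c).
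\end{proof}

\begin{proof}[Proof of Claim]
The function $|\nabla u|$ is subharmonic in $\Omega$. By (c), it is at most the larger of $\sup Q^\theta$ and $\sup|\nabla U|$. Next, rotate the arc of $\Gamma$ of length $\rho/2$ that follows a point $x\in\Gamma$. Since $r$ is nondecreasing on it, we get
\begin{equation}\label{eq:rot}
\cH^2(\p\Omega\cap B_\rho(x))\ge c\rho\min(\rho,r(x)).
\end{equation}
By symmetry this holds for all $x\in\p\Omega$.

\emph{Step 1: the maximum $M(\rho)$ of $u$ on $\ol{B_\rho(p)}$ is at least $c\rho$.} The ratio $M(\rho)/\rho$ tends to $Q(p)^\theta$ as $\rho\to0$ and to $c_0$ as $\rho\to\infty$. So if the assertion fails, there are profiles $u_k$ for which this ratio has its minimum at some $\rho_k$, and the minima tend to zero. A subsequence of $\tilde u_k(x)=u_k(p+\rho_kx)/\rho_k$ converges locally uniformly to a function $\tilde u$ that vanishes in $B_1$. Thus $\Delta\tilde u_k\to0$ weakly in $B_1$. By \eqref{eq:rot}, the distance from the axis of the free boundary points in $B_{1/2}$ tends to zero. In particular, the rescaled axes converge to the $z$-axis $Z$.

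Pass to a local Hausdorff limit of the zero sets, and let $O$ be its complement. Then $\tilde u$ is harmonic in $O$ and zero outside. The set $O$ contains $B_{1/2}\setminus Z$, because $u_k$ is positive on the horizontal ray going outward from $p$. By (a), a point of $O$ stays in $O$ when moved away from the axis, or vertically toward the plane of symmetry (downward, if this plane escapes to $-\infty$). Hence $O$ is connected, and $\tilde u\equiv0$. Applying \eqref{eq:rot} in arbitrary balls, we conclude that $O\supset\RR^3\setminus Z$.

By Harnack's inequality, a subsequence of $\tilde u_k/\tilde u_k(\frac12,0,0)$ converges to a positive harmonic function in $\RR^3\setminus Z$. The limit is nondecreasing in $r$, so it is locally bounded near $Z$. It therefore extends harmonically across $Z$, and it equals $1$ by Liouville's theorem. Using the monotonicity in $r$ once more near the axis, we get $M_k(2\rho_k)/M_k(\rho_k)\to1$. But this quotient is at least $2$ by the choice of $\rho_k$.

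\emph{Step 2: $r\ge c|x-p|$ on $\Gamma$.} Otherwise there are profiles $u_k$ and points $x_k\in\Gamma_k$ with $r(x_k)=o(\rho_k)$, where now $\rho_k=|x_k-p|$. Rescale as before. Since $\Gamma_k$ is monotone, the free boundaries in $B_{1/2}$ converge into $Z$. The limit $\tilde u\ge0$ is then harmonic in $B_{1/2}\setminus Z$, and hence in $B_{1/2}$. It vanishes at the origin, so it vanishes in $B_{1/2}$. This contradicts Step 1.

Finally, given $x\in\Gamma$ and $\rho>0$, let $x'$ be the point further along $\Gamma$ with $|x'-x|=\rho/2$. Then $r(x')\ge c|x'-p|\ge c\rho/2$. Applying \eqref{eq:rot} to $B_{\rho/2}(x')$ gives \eqref{eq:area}.
\end{proof}

\section{The Case of Dimension Four and Higher}\label{sec:four}

\begin{thm}\label{thm:main}
There are infinitely many pairwise noncongruent exceptional cones $\Omega\subset\RR^4$ with the following properties. The boundary $\p\Omega$ is real-analytic away from the vertex. The domain $\Omega$ is the image of a halfspace under a bi-Lipschitz homeomorphism of $\RR^4$ that is a diffeomorphism away from the origin.

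Consequently, for every $n\ge4$ there are exceptional domains in $\RR^n$ that are bi-Lipschitz images of a halfspace and are not halfspaces.
\end{thm}

\begin{proof}
The second statement follows from the first by taking $\Omega\times\RR^{n-4}$.

Write points of $\RR^4$ as $(x,t)$ with $x\in\RR^3$. In this section $s$ is defined by $t=|x|\sinh s$. We look for a roof function $|x|v(s,\vp)$, which is homogeneous of degree one. A direct computation turns the problem into
\begin{equation}\label{eq:sphere}
\begin{aligned}
v_{ss}-3\tanh s\;v_s+2v+\Delta_{\Sp^2}v&=0&&\text{in }\{v>0\},\\
v_s^2+v_\vp^2&=1&&\text{on }\p\{v>0\}.
\end{aligned}
\end{equation}
This problem is invariant under $s\mapsto-s$, and $v_0$ solves it. The poles of $\Sp^3$ are at $s=\pm\infty$. Near the pole $s=-\infty$ we use the dilated stereographic coordinate $y=\lambda^{-1}e^sx/|x|$ and the unknown $u(y)=|y|v$. On $\Sp^3$, this $u$ is the roof function times a smooth positive factor. By \eqref{eq:cyl}, the problem becomes
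\begin{equation}\label{eq:pole}
\Delta u=\frac{6\lambda^2(y\cdot\nabla u-u)}{1+\lambda^2|y|^2}\ \text{ in }\{u>0\},\qquad|\nabla u|=1\ \text{ on }\p\{u>0\}.
\end{equation}
For small $\lambda$, this is a small perturbation of the problem in $\RR^3$.

Let $\cL_0$ be the linearization of \eqref{eq:sphere} at $v_0$, acting on $\RR\times\cB$. On functions $\zeta(s)f_0$ it reduces to
\[
\ell\zeta=\zeta''-3\tanh s\;\zeta'+(2-\mu_0)\zeta .
\]
Every solution of $\ell\zeta=0$ satisfies
\[
\zeta=\Re(A_1e^{\gamma s})+o(1)\ \text{ as }s\to-\infty,\qquad \zeta=\Re(A_2e^{-\gamma s})+o(1)\ \text{ as }s\to+\infty .
\]
Each of the \emph{amplitudes} $A_1,A_2\in\CC$ parametrizes the solutions. Write $A_2=TA_1$, where $T$ is real-linear. The even and odd solutions show that $T$ has eigenvalues $1$ and $-1$. Hence $T$ \emph{reverses orientation}.

Fix a smooth $\chi(s)$ equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. For $b\in\CC$, let $\zeta_b$ be the solution with $A_2=b$, and define the compactly supported data
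\[
g_b=\big(\ell((1-\chi)\zeta_b)\,f_0,\ 0\big).
\]

Let $u_1$ be a neck and $u_2$ a gap for $Q\equiv1$, as in Theorem \ref{thm:profiles}. Let $W_j$ and $a_j$ be given by Lemma \ref{lem:decay}. By Theorem \ref{thm:nondeg}, $a_1a_2\neq0$. For a large integer $k$ and bounded real parameters $l_1,l_2$, put
\[
L=2\pi k/\omega,\qquad L_j=L+l_j,\qquad \e=e^{\gamma L}=e^{-3L/2}.
\]
Near the pole $s=-\infty$ our approximate solution is $u_1(y)$, with $\lambda=e^{-L_1}$. Near the other pole it is $u_2$, with $\lambda=e^{-L_2}$ and $s$ replaced by $-s$. On the cylinder $[s_0-L_1,L_2-s_0]\times\cB$ between them it is $v[W_*]$, where
\[
W_*=\chi(s)\,W_1(s+L_1,\vp)+\chi(-s)\,W_2(L_2-s,\vp).
\]
Its closed positivity set is thus parametrized by a compact manifold $\Sigma$, made of this cylinder and the compact parts of $\ol\Omega_1$ and $\ol\Omega_2$, which we call the cores.

For a small symmetric $w$ on $\Sigma$, take $u_j[w]$ on the cores and $v[W_*+w]$ on the cylinder. These definitions fit together. Let $N(w)$ be the resulting errors in \eqref{eq:sphere} and \eqref{eq:pole}, normalized and pulled back as in \eqref{eq:N}. We measure $w$ and $N(w)$ by their local $C^{2,\alpha}$ and $C^\alpha\times C^{1,\alpha}$ norms, divided by $\cosh s$ on the cylinder and by $e^L$ on the cores. The suprema are denoted $\|\cdot\|$.

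\smallskip
\noindent{\bf Claim:} Let $(l_1,l_2)$ range over a compact set. For large $k$ there are $w$ and $b$ with $N(w)=g_b$ and $\|w\|+|b|\le C\e$. The number $b$ depends continuously on $(l_1,l_2)$, and
\begin{equation}\label{eq:match}
b/\e\longrightarrow a_2e^{\gamma l_2}-T(a_1e^{\gamma l_1})\quad\text{uniformly, as }k\to\infty .
\end{equation}
\smallskip

Assuming the Claim, we choose the parameters so that $b=0$. The two terms in \eqref{eq:match} trace spirals that turn in opposite directions, so they must cross. To make this precise, put $A(l_1)=T(a_1e^{\gamma l_1})$. Since $T$ reverses orientation,
\[
\log|A|=-\tfrac32l_1+O(1),\qquad\arg A=-\omega l_1+O(1).
\]
Define $l^*(l_1)$ by $|a_2e^{\gamma l^*}|=|A(l_1)|$. Then $l^*=l_1+O(1)$, and
\[
a_2e^{\gamma l^*}/A=e^{i\Theta(l_1)},\qquad\Theta\text{ continuous},\qquad\Theta(l_1)=2\omega l_1+O(1).
\]
Choose an interval $J$ on which $|\Theta|\le1$, with $\Theta=-1$ and $\Theta=1$ at its endpoints. Let $l_1\in J$ and $l_2=l^*(l_1)+d$, where $|d|\le1/(2\omega)$. By \eqref{eq:match}, the principal logarithm of $1+b/(\e A)$ converges uniformly on this rectangle to
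\[
-\tfrac32d+i\,(\Theta(l_1)+\omega d).
\]
The real part has opposite signs on one pair of opposite sides, and the imaginary part on the other pair. By the Poincar\'e--Miranda theorem, $b$ has a zero in the rectangle for every large $k$.

At this zero $N(w)=0$. The unweighted $C^{2,\alpha}$ norm of $w$ is at most $C\e e^L=Ce^{-L/2}$. So we obtain a positive solution in a domain $D\subset\Sp^3$ diffeomorphic, with its boundary, to $\Sigma$. The boundary $\p D$ is real-analytic by \cite{KN}. It consists of an annulus from the neck, two annuli along the cylinder, and two disks from the gap. Hence it is an embedded two-sphere. By Alexander's theorem, a diffeomorphism of $\Sp^3$ carries a hemisphere onto $D$. Its homogeneous extension is bi-Lipschitz and carries a halfspace onto the cone $\Omega$ over $D$.

The homogeneous roof function is Lipschitz, so its Laplacian has no contribution from the vertex. Thus $\Omega$ is exceptional. The neck has size comparable to $e^{-L}$, so the maximal curvature of $\p D$ tends to infinity with $k$. Therefore infinitely many of these cones are pairwise noncongruent.
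\end{proof}

\begin{proof}[Proof of Claim]
\emph{Step 1: the problem on $\RR\times\cB$.} We show that $(w,b)\mapsto\cL_0w-g_b$ is an isomorphism for the weight $\cosh s$. In the variable $|s|$, the indicial roots at either end are $\frac32\pm i\omega$ and, for each $j\geq1$, one negative number and one number greater than $3$. The operator is formally self-adjoint for the density $\cosh^{-3}s$. By (i), it is Fredholm, and its cokernel is given by the homogeneous solutions that are $O(\cosh^2s)$.

For $j\ge1$, the $f_j$-component of such a solution must decay at both ends. Since $2-\mu_j<0$, it vanishes by the maximum principle. The nonzero solutions of $\ell\zeta=0$ are $O(\cosh^2s)$ but not $O(\cosh s)$. So $\cL_0$ is injective, and its range has codimension two. Suppose $\cL_0w=g_b$, and let $\zeta$ be the $f_0$-component of $w$. Then $\zeta-(1-\chi)\zeta_b$ is a homogeneous solution with amplitudes $0$ and $-b$. Hence $b=0$, and the $g_b$ form a complement of the range.

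\emph{Step 2: an approximate inverse on $\Sigma$.} Let $\cL$ be the derivative of $N$ at $0$. As $k\to\infty$, its coefficients differ by $o(1)$ from those of $\cL_{u_1}$ on $\{s\le-L/4\}$, including the core. The same holds for $\cL_{u_2}$ on $\{s\ge L/4\}$, and for $\cL_0$ on $\{|s|\le3L/4\}$. On each half of $\Sigma$, our weight is comparable to $e^L$ times the weight of $\cX_{-1}$ for the corresponding profile. This constant factor does not affect operator norms.

Given data $e$, split it as $e_1+e_0+e_2$ by cutoffs that vary within distance $1$ of $s=\mp L/2$. Solve $\cL_{u_j}w_j=e_j$ for $j=1,2$ by Theorem \ref{thm:nondeg}. Solve $\cL_0w_0-g_b=e_0$ by Step 1. Take cutoffs $\chi_1,\chi_0,\chi_2$ supported in the three regions above, with $\chi_j=1$ near the support of $e_j$, with $\chi_0=1$ for $|s|\leq L/2$, and with derivatives $O(1/L)$. Put $w(e)=\sum\chi_jw_j$ and $b(e)=b$. Then
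\[
\|w(e)\|+|b(e)|\le C\|e\|,\qquad\|\cL w(e)-g_{b(e)}-e\|\le o(1)\|e\| .
\]

\emph{Step 3: the nonlinear problem.} For $s\le-1$ the approximate solution satisfies the boundary condition exactly. Its interior error on the cylinder is
\[
-3(1+\tanh s)v_s=O\big(e^{2s}e^{-3(s+L)/2}\big)=O(\e e^{s/2}).
\]
On the core the error is $O(e^{-2L})$, by \eqref{eq:pole}. The region $s\ge1$ is treated in the same way. For $|s|\le1$ we have $W_*=O(\e)$. Hence $\|N(0)\|\le C_1\e$.

In unweighted local norms, the second derivative of $N$ near $0$ is bounded independently of $k$. The weight is at most $Ce^L$. So $R(w)=N(w)-N(0)-\cL w$ satisfies
\[
\|R(w)-R(w')\|\le Ce^L(\|w\|+\|w'\|)\|w-w'\|\quad\text{if }\|w\|,\|w'\|\le ce^{-L}.
\]
Since $\e e^L\to0$, the map $e\mapsto e-N(w(e))+g_{b(e)}$ is a contraction of the ball $\|e\|\le2C_1\e$ for large $k$. Its fixed point gives $w$ and $b$.

For continuity, fix $k$ and take a convergent sequence of parameters. A subsequence of the fixed points converges in the H\"older norms of any smaller exponent. The three inverses in Step 2 are continuous in those norms too. So the limit is a fixed point for the limiting parameters, and it lies in the same ball. Uniqueness of the fixed point now shows that $b$ is continuous.

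\emph{Step 4: the limit.} Let $k\to\infty$ along a subsequence for which $(l_1,l_2)$ converges, $b/\e\to b_\infty$, and $w/\e\to w_\infty$ in $C^2_{\rm loc}(\RR\times\cB)$. Then $w_\infty=O(\cosh s)$. By Lemma \ref{lem:decay} and the identity $e^{\gamma L}=\e$,
\[
W_*/\e\to W_\infty=\big(\chi(s)\Re(a_1e^{\gamma l_1}e^{\gamma s})+\chi(-s)\Re(a_2e^{\gamma l_2}e^{-\gamma s})\big)f_0 .
\]
Since $v_0$ solves \eqref{eq:sphere}, dividing $N(w)=g_b$ by $\e$ gives $\cL_0(W_\infty+w_\infty)=g_{b_\infty}$. Let $\zeta$ be the $f_0$-component of $W_\infty+w_\infty$. Then $\zeta-(1-\chi)\zeta_{b_\infty}$ is a homogeneous solution. As $\cosh s=o(e^{3|s|/2})$, its amplitudes are $a_1e^{\gamma l_1}$ and $a_2e^{\gamma l_2}-b_\infty$. The second is $T$ applied to the first. This holds along every such subsequence, which proves \eqref{eq:match}.
\end{proof}

\section{The Case of Dimension Three}\label{sec:three}

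We now show that the dimension in Theorem \ref{thm:main} cannot be lowered.

\begin{thm}\label{thm:three}
Let $\Omega\subset\RR^3$ be an exceptional domain whose boundary has exactly one end. Suppose that, for some $c>0$,
\begin{equation}\label{eq:thick}
|B_\rho(x)\setminus\Omega|\ge c\rho^3\quad\text{for all }x\in\p\Omega,\ \rho>0 .
\end{equation}
Then $\Omega$ is a halfspace. In particular, an exceptional domain that is the image of a halfspace under a bi-Lipschitz homeomorphism of $\RR^3$ is a halfspace.
\end{thm}

The proof uses the following observation, whose argument is taken from \cite{CJK}.

\begin{lemma}\label{lem:disk}
Let $u$ be homogeneous of degree one in $\RR^3$ and a classical solution with $Q\equiv1$ away from the origin. If its free boundary meets $\Sp^2$ in a single closed curve, then $\{u>0\}$ is a halfspace.
\end{lemma}

\begin{proof}
Let $D=\Sp^2\cap\{u>0\}$. The function $|\nabla u|^2$ is subharmonic and homogeneous of degree zero, so it is at most $1$ in $D$. Hence $\p_\nu|\nabla u|\ge0$ on $\p D$. This derivative is the geodesic curvature of the boundary of $\Sp^2\setminus D$. So $\Sp^2\setminus D$ is convex, and $D$ contains an open hemisphere. Both have first Dirichlet eigenvalue $2$, so they coincide.
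\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We first check that the roof function $u$ is a weak solution. Let $x\in\p\Omega$ and $V(\rho)=|\Omega\cap B_\rho(x)|$. For a.e. $\rho$,
\[
\cH^2(\p\Omega\cap B_\rho(x))=\int_{\p B_\rho(x)}\p_\rho u\le CV'(\rho).
\]
The isoperimetric inequality gives $V^{2/3}\le CV'$, and so $V\ge c\rho^3$. By \eqref{eq:thick}, both $\Omega$ and its complement have positive lower density at every boundary point. Hence $\cH^2(\p\Omega\setminus\p^*\Omega)=0$ by Federer's theorem, and \eqref{eq:area} follows from the relative isoperimetric inequality.

Let $u_\infty$ be any blow-down. It is homogeneous and inherits \eqref{eq:thick}. Its blow-ups at nonzero free boundary points depend on two variables, and they inherit \eqref{eq:thick} as well. So they vanish on a halfspace. By Lemma \ref{lem:flat}, the convergence to $u_\infty$ is smooth away from the origin.

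Since this holds for every blow-down sequence, $\p\Omega$ is smooth outside a large ball and transversal to all large spheres. So outside this ball it is a finite union of half-cylinders. There is only one, because $\p\Omega$ has one end. By Lemma \ref{lem:disk}, $u_\infty$ vanishes on a halfspace. Now Lemma \ref{lem:flat} applies at the origin too. It gives $|D^2u|\le C/\rho_k$ in $\Omega\cap B_{c\rho_k}$ for a sequence $\rho_k\to\infty$. Thus $u$ is affine in $\Omega$, and $\Omega$ is a halfspace.
\end{proof}

The same ideas give a local statement in all dimensions.

\begin{thm}\label{thm:local}
Let $u$ be a weak solution with $Q\equiv1$ in an open subset of $\RR^n$. Suppose that, near each free boundary point, a bi-Lipschitz change of coordinates turns $\{u>0\}$ into a halfspace. Then the singular set of the free boundary is empty if $n\le3$, and has Hausdorff dimension at most $n-4$ if $n\ge4$. This bound is attained for every $n\ge4$.
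\end{thm}

\begin{proof}
Work near one point, and consider all limits of rescalings of $u$ about free boundary points at scales tending to zero. This family is closed under blow-ups. By the Arzel\`a--Ascoli theorem, the positivity set of each member is a bi-Lipschitz image of a halfspace. By Theorem \ref{thm:AC}, applied to the approximating rescalings as in Lemma \ref{lem:flat}, singular points can only converge to singular points. So Federer's dimension reduction \cite[Appendix A]{Si} applies. If the singular set is not empty, it gives an integer $m$, at least as large as the dimension of that set, and a homogeneous member of the family that is invariant along a subspace $\RR^m$ and singular exactly on it.

If $m\ge n-2$, this member depends on two variables and has a zero set of positive measure, so it is not singular. Suppose $m=n-3$. The free boundary is a bi-Lipschitz image of $\RR^{n-1}$, so it stays connected when $\RR^{n-3}$ is removed. The three-dimensional cross-section then satisfies the hypothesis of Lemma \ref{lem:disk}, and again there is no singularity. Hence $m\le n-4$. The domains $\Omega\times\RR^{n-4}$ of Theorem \ref{thm:main} attain the bound.
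\end{proof}

\section{Concluding Remarks and Open Questions}

{\bf 1.} In the proof of Theorem \ref{thm:main}, the types of the two profiles were used only to identify $\p D$. Two necks give infinitely many exceptional cones in $\RR^4$ whose links are bounded by a torus. Two gaps give infinitely many whose links are bounded by two spheres.

{\bf 2.} The free boundary of a weak solution is smooth, in every dimension, if it is a Lipschitz graph \cite{DR}. Theorem \ref{thm:main} shows that from dimension four on, a Lipschitz graph cannot be replaced by a bi-Lipschitz image of a hyperplane.

{\bf 3.} We do not know whether the vertex of our cones can be smoothed without changing the topology. Is there a smooth exceptional domain in $\RR^4$, diffeomorphic to a halfspace and asymptotic to one of them? After the symmetries are used, this problem has three variables, and the planar argument of Proposition \ref{prop:nodal} is no longer available.

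{\bf 4.} If $\Omega\subset\RR^3$ is smooth and both $\Omega$ and its complement are contractible, then $\p\Omega$ is homeomorphic to a plane, by the Mayer--Vietoris sequence. So Theorem \ref{thm:three} settles \cite[Question 8.7]{JK} under the assumption \eqref{eq:thick}. We have not been able to remove this assumption. What remains is the case in which the complement contains arbitrarily thin tubes or sheets.

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem{CJK} L. A. Caffarelli, D. Jerison, and C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. \textbf{350} (2004), 83--97.

\bibitem{DJS} D. De Silva, D. Jerison, and H. Shahgholian, \emph{Inhomogeneous global minimizers to the one-phase free boundary problem}, Comm. Partial Differential Equations \textbf{47} (2022).

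\bibitem{DR} J. Domingo-Pasarin and X. Ros-Oton, \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt--Caffarelli type problems}, arXiv:2601.20493.

\bibitem{EFY} M. Engelstein, X. Fern\'andez-Real, and H. Yu, \emph{Graphical solutions to one-phase free boundary problems}, J. Reine Angew. Math. \textbf{804} (2023).

\bibitem{FTZ} B. Firester, R. Tsiamis, and Z. Zhao, \emph{Singularity models for the Bernoulli free boundary problem from isoparametric hypersurfaces}, arXiv:2609.31617.

\bibitem{FLS} R. L. Frank, E. Lenzmann, and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{HHP} L. Hauswirth, F. H\'elein, and F. Pacard, \emph{On an overdetermined elliptic problem}, Pacific J. Math. \textbf{250} (2011), 319--334.

\bibitem{HKM} C. Hines, J. Kolesar, and P. McGrath, \emph{New homogeneous solutions for the one-phase free boundary problem}, preprint, 2025.

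\bibitem{Hs} W.-Y. Hsiang, \emph{Minimal cones and the spherical Bernstein problem, I}, Ann. of Math. \textbf{118} (1983), 61--73.

\bibitem{JK} D. Jerison and N. Kamburov, \emph{Free boundaries subject to topological constraints}, Discrete Contin. Dyn. Syst. \textbf{39} (2019); arXiv:1902.00158.

\bibitem{KLT} D. Khavinson, E. Lundberg, and R. Teodorescu, \emph{An overdetermined problem in potential theory}, Pacific J. Math. \textbf{265} (2013), 85--111; arXiv:1205.5165.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{4} (1977), 373--391.

\bibitem{KL} M. Kowalczyk and Y. Liu, \emph{Nondegeneracy of the saddle solution of the Allen--Cahn equation}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4319--4329.

\bibitem{LWW} Y. Liu, K. Wang, and J. Wei, \emph{On smooth solutions to one phase-free boundary problem in $\RR^n$}, Int. Math. Res. Not. (2021); arXiv:1705.07345.

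\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{12} (1985), 409--447.

\bibitem{MP} V. G. Maz'ya and B. A. Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr. \textbf{81} (1978), 25--82.

\bibitem{MaP} R. Mazzeo and F. Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. \textbf{44} (1996), 331--370.

\bibitem{PZ} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{RSW} D. Ruiz, P. Sicbaldi, and J. Wu, \emph{Overdetermined elliptic problems in nontrivial contractible domains of the sphere}, arXiv:2210.10826.

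\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, Canberra, 1983.

\bibitem{T} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. \textbf{24} (2014), 690--720.

\bibitem{W} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations \textbf{23} (1998), 439--455.

\end{thebibliography}

\end{document}
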